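\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\area}{area}
\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\FM}{\mathcal F}
\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\newcommand{\aff}{\mathfrak{aff}}
\newcommand{\db}{\bar\partial}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Definition}{Definition}[section]
\newtheorem{Example}{Example}[section]

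\title{On Transverse Structures and Linearization of Feigin--Odesskii Poisson Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gorodetsky and Markarian found the linear part of the transverse structure to a symplectic leaf of a Feigin--Odesskii Poisson structure. We compute the transverse structure to all orders and list all leaves along which it is linearizable. We also prove a local Torelli theorem. Outside an explicit list of cases, the formal transverse structure determines the elliptic curve, and such structures are classified by vector bundles up to duality and trace-preserving derived equivalences. In the listed cases the structure is transverse to a coadjoint orbit and does not depend on the curve.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $C$ be a complex elliptic curve with a non-zero holomorphic $1$-form $\omega$, and let $V$ be a stable bundle of rank $r$ and degree $n>0$ on $C$. A point $\langle\varphi\rangle$ of $P=\mathbb P\Ext^1(V,\OO_C)$ gives an extension
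$$0\to\OO_C\to E\to V\to0.$$
The space $P$ carries the Feigin--Odesskii Poisson structure $\pi$, and the leaf through $\langle\varphi\rangle$ is locally the set of extensions with the same middle term $E$. By Weinstein's splitting theorem \cite{W}, near this point $P$ is the product of the leaf and a Poisson germ vanishing at the origin, called the transverse structure. Its linear part is the conormal Lie algebra. It is natural to ask what the rest of the germ is, and when it can be removed by a change of coordinates.

These Poisson structures go back to B.~Feigin and A.~Odesskii \cite{FO} and A.~Polishchuk \cite{Pol}. They were interpreted in shifted Poisson geometry by Z.~Hua and Polishchuk \cite{HP1} and by P.~Safronov \cite{Saf}. Conormal Lie algebras were computed for $r=1$ by N.~Markarian and Polishchuk \cite{MP}. The main theorem of L.~Gorodetsky and Markarian \cite[Theorem 2]{GM} says that for every $r$ the conormal Lie algebra is the algebra $\End(E)_0$ of traceless endomorphisms.

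Hua and Polishchuk \cite[Section 2.2]{HP2} recovered $C$, for $n>r+1$, from the global Poisson variety $P$, using the birational type of a degeneracy locus. Locally the curve is known to be visible at certain mildly unstable bundles, where the unstable locus has a simple elliptic singularity. This goes back to S.~Helmke and P.~Slodowy \cite{HS} (see also \cite{Dav}), and B.~Pym \cite{Pym} gave a Poisson normal form at such points. General linearization theorems cover semisimple algebras \cite{Conn}, products of copies of $\aff(1)$ \cite{DM}, and $\aff(m)=\mathfrak{gl}_m\ltimes\CC^m$ \cite{DZ}.

This paper answers both questions at every point of $P$. The transverse structure is an explicit convergent series $\pi_E$ depending only on $(C,\omega,E)$, whose first term is the one found in \cite{GM} (Theorem \ref{thm_formula}). Call $E$ thin if its Harder--Narasimhan polygon is a segment or a triangle of lattice width one, and thick otherwise. For thin $E$ the germ $\pi_E$ is transverse to a coadjoint orbit and forgets $C$ (Theorem \ref{thm_thin}). For thick $E$ its formal isomorphism class determines $(C,\omega)$, and it is equivalent to the class of $E$ modulo duality and trace-preserving derived equivalences (Theorem \ref{thm_thick}). Finally, $\pi_E$ is linearizable if and only if $\End(E)_0$ is reductive, or a product of algebras $\aff(m)$, or the algebra $\CC\ltimes\CC^c$ of homotheties and translations with $c=\gcd(n,r+1)$ (Theorem \ref{thm_linear}). The last two theorems are the main results.

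Here is the plan. Section \ref{sec_prelim} collects standard facts. In Section \ref{sec_transverse} we prove Theorems \ref{thm_formula} and \ref{thm_thin}. We use the idea of P.~Etingof and I.~Frenkel \cite{EF} that $\db$-operators on $C$ form an affine Lie--Poisson space. That the transverse structure depends only on $E$ is to be expected from \cite{HP1,Saf}. In Section \ref{sec_thick} we prove Theorem \ref{thm_thick} by reconstructing a Fourier--Mukai transform of the versal family. The degeneracy loci of \cite{HP2} and the spectral covers of \cite{FMW} are the starting points. Section \ref{sec_linear} contains the linearization criterion.

\section{Preliminaries}\label{sec_prelim}

We keep the following conventions.
\begin{itemize}
\item The ground field is $\CC$, and $\mathcal D(C)$ is the bounded derived category of coherent sheaves. Equivalences are exact and $\CC$-linear.
\item We identify $H^1(C,\OO_C)$ with $\CC$ by $\alpha\mapsto\int\alpha\wedge\omega$. This fixes the traces $\Ext^1(E,E)\to\CC$ and the Serre pairing $\langle\alpha,u\rangle=\int\tr(\alpha u)\wedge\omega$.
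\item The subscript $0$ denotes the traceless part. We identify $\End(E)_0$ with $\End(E)/\CC$.
\end{itemize}

\subsection{Harder--Narasimhan polygons}

Put $v(F)=(\rk F,\deg F)$, so that $\chi(F,G)=\det(v(F),v(G))$. If $F,G$ are semistable and $\mu(F)<\mu(G)$, then $\Hom(G,F)=0$ and $\dim\Hom(F,G)=\chi(F,G)$. By Atiyah's classification \cite{At}, every bundle has the form
\begin{equation}\label{blocks}
E=\bigoplus_i B_i,\qquad B_i=R_i\otimes(W_i\otimes\OO_C,\ \db+e_i\bar\omega),
\end{equation}
where the $R_i$ are pairwise non-isomorphic stable bundles and $e_i$ is a nilpotent operator on a vector space $W_i$. We call the $B_i$ \emph{blocks} and the $R_i$ \emph{stable factors}. The algebra $\End(B_i)$ is the centralizer of $e_i$, and there are no morphisms between different blocks of the same slope.

The polygon $\Delta(E)$ is the convex hull of the classes of the terms of the Harder--Narasimhan filtration, including $0$ and $v(E)$. Let $c=\gcd(\rk E,\deg E)$. We use positively oriented coordinates on $\mathbb Z^2$ in which $v(E)=(c,0)$, and call the second coordinate the \emph{height}. The polygon lies above its base $[0,v(E)]$. Since the rank increases along the upper boundary, every horizontal section at positive height has length less than $c$. We have
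\begin{equation}\label{dimEnd}
\dim\End(E)=2\area\Delta(E)+\sum\dim\End(B_i).
\end{equation}

\begin{Definition}
A bundle $E$ is thin if it is semistable or has one of the following types.
\begin{enumerate}[(I)]
\item $E=F\oplus G$, where $F$ is stable, $G$ is semistable, and $|\chi(F,R)|=1$ for the stable factors $R$ of $G$.
\item $E=F\oplus G$, where $F,G$ are stable and $|\chi(F,G)|=c$. Equivalently, $\Delta(E)$ is a triangle of height one.
\end{enumerate}
All other bundles are thick.
\end{Definition}
Types (I) and (II) together correspond to triangles lying between two adjacent parallel lattice lines.

A family $\{E_x\}$ with constant determinant over a smooth base is \emph{complete} if its Kodaira--Spencer maps to $\Ext^1(E_x,E_x)_0$ are surjective. It is \emph{versal} at $x$ if this map is bijective at $x$. In a complete family all small deformations of $E_x$ with the same determinant occur near $x$, and their polygons lie in $\Delta(E_x)$. The locus with a given polygon is smooth, and its conormal space is the sum of the spaces $\Hom(B_i,B_j)$ with $\mu(B_i)<\mu(B_j)$. Each stable factor has one modulus, so by \eqref{dimEnd} the locus with a given polygon and given Jordan types of blocks has codimension
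\begin{equation}\label{codim}
2\area\Delta+\sum(\dim\End(B_i)-1).
\end{equation}
In particular, a general $E_x$ is a sum of $c$ distinct stable bundles of one slope. Hence $\dim\End(E_x)_0\ge c-1$, with equality generically.

\begin{Lemma}\label{lem_lie}
The algebra $\End(E)_0$ is unimodular if and only if $E$ is semistable. It is reductive if and only if $E$ is semistable and each $e_i$ is zero or regular.
\end{Lemma}
\begin{proof}
Centralizers in $\mathfrak{gl}_m$ are unimodular. If $E$ is unstable, the projector $p$ onto the part of maximal slope has $\tr\ad p>0$. If $e_i$ is neither zero nor regular, the radical of $\End(B_i)$ contains a non-zero morphism between two different indecomposable summands, so it is a non-central nilpotent Lie ideal. Otherwise $\End(B_i)$ is $\mathfrak{gl}(W_i)$ or abelian.
\end{proof}

\subsection{Fourier--Mukai transforms}\label{sub_FM}

We refer to \cite{Huy} for Fourier--Mukai functors. Equivalences between derived categories of elliptic curves take stable sheaves to shifts of stable sheaves. They act on classes through $SL_2(\mathbb Z)$, and all elements of this group occur. An equivalence taking points to points is the composition of an isomorphism of curves and a twist by a line bundle. The traces factor through the one-dimensional Hochschild homology group $HH_{-1}(C)=H^1(C,\OO_C)$. Therefore an equivalence $\Psi$ multiplies all of them by one constant $\lambda(\Psi)$. We call $\Psi$ \emph{trace-preserving} if $\lambda(\Psi)=1$.

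Let $J$ be the moduli space of stable bundles of a given primitive class. The trace on $T_RJ=\Ext^1(R,R)$ is a $1$-form $\omega_J$. The determinant identifies $J$ with $C$, and $\omega_J$ with a universal multiple of $\omega$. There is an equivalence $\FM\colon\mathcal D(C)\to\mathcal D(J)$ such that the derived fiber of $\FM(E)$ at $R$ is $\mathbf R\!\Hom(R,E)$.

Let $\mathcal E$ be a complete family over a smooth affine variety $S$. Then $\FM(\mathcal E)$ is a complex $D\colon\mathcal B\to\mathcal A$ of bundles on $S\times J$ in degrees $0,1$. Near a point $(x,R)$ the map $D$ is the sum of an identity matrix and a matrix vanishing at this point. By Serre duality, the entries of the latter are indexed by $\Hom(E_x,R)\otimes\Hom(R,E_x)$.

\begin{Lemma}\label{lem_entries}
The entry $a\otimes b$ has differential
$$(ba,\,-(ab)\,\omega_J)\in\End(E_x)_0\oplus T^*_RJ\subset T^*_{(x,R)}(S\times J).$$
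If the composition $\Hom(E_x,R)\otimes\Hom(R,E_x)\to\End(E_x)$ is injective, the differentials of the entries are linearly independent.
\end{Lemma}
\begin{proof}
The obstruction to extending $b$ along deformations $\xi$ of $E_x$ and $\eta$ of $R$ is $\xi b-b\eta$. Pairing it with $a$ gives the formula. Since $\tr(ba)=(ab)\rk R$, a tensor with zero differential has a composition which is both scalar and traceless.
\end{proof}

\subsection{Dirac structures}

We refer to \cite{Mein} for the following facts, whose proofs work holomorphically. A Dirac structure on $X$ is a Lagrangian subbundle $L\subset TX\oplus T^*X$ closed under the bracket
$$[(v_1,\beta_1),(v_2,\beta_2)]=([v_1,v_2],\ \mathcal L_{v_1}\beta_2-\iota_{v_2}d\beta_1).$$
Poisson structures are the Dirac structures which are graphs of maps $T^*X\to TX$. The graph of a $2$-form is Dirac if and only if the form is closed. If $(v,0)$ is a section of $L$, then the flow of $v$ preserves $L$.

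The transverse structure of a Poisson manifold at $x$ is the pullback of its Dirac structure to a slice complementary to the leaf at $x$. Moser's lemma says that if a Poisson structure vanishes at $x$ and $B$ is a closed $2$-form, then its gauge transform $\{(v,\beta+\iota_vB)\}$ is an isomorphic Poisson germ at $x$.

\subsection{Facts from commutative algebra}\label{sub_CA}

All schemes below are Noetherian.
\begin{enumerate}[(a)]
\item On a regular scheme, every component of the locus where a $p\times q$ matrix has rank at most $s$ has codimension at most $(p-s)(q-s)$. If equality holds, the scheme defined by the minors is Cohen--Macaulay \cite{BV}. If moreover $\OO^q\to\OO^{q+1}$ is the matrix and $s=q-1$, it is injective and its cokernel is the ideal of this scheme (Hilbert--Burch).
\item A connected Cohen--Macaulay scheme stays connected after removing a closed subset of codimension at least two \cite{Har}.
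\item On a hypersurface in a regular scheme, a line bundle defined outside a closed subset of codimension at least four extends to a line bundle \cite[XI, 3.13]{SGA}.
\item Let $K$ be algebraically closed of characteristic zero. The ring $K[[a,b,c,d]]/(ad-bc)$ has exactly two non-free indecomposable maximal Cohen--Macaulay modules. They are the cokernels of $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ and of its transpose \cite{Kn}.
\end{enumerate}

\section{Transverse structures}\label{sec_transverse}

\subsection{The Dirac structure of a complete family}

Let $\Omega^i$ be the space of smooth $(0,i)$-forms with values in traceless endomorphisms of $E$. A holomorphic map $\alpha\colon X\to\Omega^1$ gives a family $E_x=(E,\db+\alpha(x))$. Write $\db_\alpha=\db+\ad\alpha$ and put
$$L_\alpha=\{(v,\langle d\alpha,u\rangle)\mid v\in TX,\ u\in\Omega^0,\ v(\alpha)=\db_\alpha u\}.$$

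\begin{Lemma}\label{lem_dirac}
If the family is complete, $L_\alpha$ is a Dirac structure. The transpose of the Kodaira--Spencer map is an isomorphism of Lie algebras $\End(E_x)_0\to L_\alpha\cap T^*_xX$.
\end{Lemma}
\begin{proof}
The pairs $(v,u)$ form the kernel of a holomorphic family of surjective Fredholm operators of index $\dim X$. So they form a bundle of rank $\dim X$. It embeds in $TX\oplus T^*X$ by completeness and Serre duality. It is isotropic since $\langle\db_\alpha u,u\rangle=0$ by Stokes' formula.

For sections $(v_1,u_1)$ and $(v_2,u_2)$ put $u=v_1(u_2)-v_2(u_1)+[u_1,u_2]$. Differentiating $v_i(\alpha)=\db_\alpha u_i$ gives $[v_1,v_2](\alpha)=\db_\alpha u$. Moreover,
\begin{align*}
\mathcal L_{v_1}\langle d\alpha,u_2\rangle&=\langle\db_\alpha du_1,u_2\rangle+\langle d\alpha,[u_1,u_2]+v_1(u_2)\rangle,\\
\iota_{v_2}d\langle d\alpha,u_1\rangle&=\langle d\alpha,v_2(u_1)\rangle-\langle\db_\alpha u_2,du_1\rangle.
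\end{align*}
By Stokes' formula the difference is $\langle d\alpha,u\rangle$. This proves involutivity. At a point where $v_1=v_2=0$ we get $u=[u_1,u_2]$.
\end{proof}

By its definition, $L_\alpha$ commutes with pullback to submanifolds on which the family stays complete. If the family is versal at $x$, then $L_\alpha$ is, near $x$, a Poisson structure vanishing at $x$.

\begin{Lemma}\label{lem_unique}
Two versal families of the same bundle give isomorphic Poisson germs.
\end{Lemma}
\begin{proof}
Write the families as $\alpha_0,\alpha_1\colon(X,0)\to(\Omega^1,0)$ with the same Kodaira--Spencer map at $0$. Put $\alpha=(1-t)\alpha_0+t\alpha_1$ on $X\times\CC$. At $(0,t)$ we have $L_\alpha=\CC\partial_t\oplus T^*_0X$. Hence near $0\times[0,1]$ there is a unique section of $L_\alpha$ of the form $(\partial_t+\xi,f\,dt)$ with $\xi$ tangent to $X$, and $\xi(0,t)=0$. Isotropy gives $f=0$. The flow of $\partial_t+\xi$ preserves $L_\alpha$ and carries $X\times0$ to $X\times1$.
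\end{proof}

\subsection{The formula for the transverse structure}

Put $\g=\End(E)_0$ and choose a Hermitian metric on $E$. The space of harmonic forms is $H=\{a^\dagger\bar\omega\mid a\in\g\}\simeq\g^*$. Its annihilator in $\Omega^0$ is the orthogonal complement $\g^\perp$. Let $Q\colon\Omega^1\to\g^\perp$ be the operator which vanishes on $H$ and inverts $\db$ on $\g^\perp$.

\begin{Theorem}\label{thm_formula}
For $a,b\in\g$, viewed as linear functions on $H$, the series
\begin{equation}\label{formula}
\{a,b\}(x)=\sum_{m\ge0}(-1)^m\big\langle x,[(Q\ad x)^ma,\,b]\big\rangle
\end{equation}
converges near $0$ and defines a Poisson germ $\pi_E$. If $E$ corresponds to $\langle\varphi\rangle\in P$, the transverse structure of $\pi$ at $\langle\varphi\rangle$ is analytically isomorphic to $\pi_E$. The transverse structure of $\pi_E$ at a small $x\in H$ is isomorphic to $\pi_{E_x}$.
\end{Theorem}
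\begin{proof}
The inclusion $\alpha\colon H\to\Omega^1$ is a versal family. Since $Q$ is bounded, $u=(1+Q\ad x)^{-1}a$ is defined for small $x$. It satisfies $u\in a+\g^\perp$ and $\db u+[x,u]\in H$. Hence $(\db u+[x,u],a)\in L_\alpha$. Pairing the first component with $b$ gives \eqref{formula}.

If $L_\alpha$ is Poisson, the tangent space to its leaf is the kernel of the Kodaira--Spencer map, so a complementary slice is a versal family. Lemma \ref{lem_unique} now gives the last assertion. It also reduces the assertion about $P$ to showing that $\pi$ is locally of the form $L_\alpha$.

Take an affine hyperplane $X\subset\Ext^1(V,\OO_C)$ containing $\varphi$ but not $0$ as a chart of $P$. Represent its points by harmonic forms $\psi$. On $\OO_C\oplus V$ put
$$\alpha=\begin{pmatrix}0&\psi\\0&0\end{pmatrix},\quad u=\begin{pmatrix}p&t\\s&q\end{pmatrix},\quad\text{so that}\quad
\db_\alpha u=\begin{pmatrix}\db p+\psi s&\db t+\psi q-p\psi\\ \db s&\db q-s\psi\end{pmatrix}.$$
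Suppose $u$ is traceless, $\db_\alpha u=0$ and $\langle d\alpha,u\rangle=0$. Then $s$ is holomorphic and orthogonal to both $TX$ and $\psi$, so $s=0$. Then $p,q$ are equal scalars, hence zero, and $t\in\Hom(V,\OO_C)=0$. Thus the family is complete.

A covector at $\psi$ is a section $s\in H^0(V)$ with $\langle\psi,s\rangle=0$. Since $V$ is simple, we can solve $\db p=-\psi s$ and $\db q=s\psi$. The class of $\psi q-p\psi$ modulo $\psi$ is the Massey product $MP(\psi,s,\psi)$, which is $\pi(s)$ by \cite[Lemma 2.1]{HP2}. (A different sign convention amounts to replacing $\omega$ by $-\omega$.) Add constants to $p$ and $q$ so that $\tr u=0$ and this class is tangent to $X$. Choose $t$ so that the upper right entry of $\db_\alpha u$ is harmonic. Then $(\pi(s),s)\in L_\alpha$, and by dimension $L_\alpha$ is the graph of $\pi$.
\end{proof}

The term $m=0$ of \eqref{formula} gives \cite[Theorem 2]{GM}.

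\subsection{Invariance under equivalences}

Global forms of the next statement are in \cite{Pol} and \cite[Appendix B]{HP3}.

\begin{Proposition}\label{prop_invariance}
There is an analytic isomorphism $\pi_{E^*}\simeq\pi_E$. If $\Psi$ is an equivalence and $\Psi E$ is a vector bundle, then $\pi_{\Psi E}\simeq\lambda(\Psi)^{-1}\pi_E$ analytically.
\end{Proposition}
\begin{proof}
The first assertion follows by applying $u\mapsto-u^t$. The second is clear for twists and isomorphisms of curves.

Next let $\mathsf M$ be the spherical twist in $\OO_C$ shifted by $-1$, and suppose that all slopes of $E$ exceed $1$. Then $M=\mathsf M E$ is the kernel of the surjection $H^0(E)\otimes\OO_C\to E$. Since $\det M=\det E^{-1}$, we have $\lambda(\mathsf M)=-1$. Over a neighborhood of $0$ in $H$ we get exact sequences $0\to M_x\to\OO_C^d\to E_x\to0$. Split them by smooth isomorphisms $\gamma(x)\colon M\oplus E\to\OO_C^d$, holomorphic in $x$ and with $\det\gamma(x)$ independent of $x$. The pulled back operators are $\db+\alpha$, where $\alpha$ is block upper triangular with traceless diagonal blocks $\alpha_M,\alpha_E$. The family $\alpha_M$ is versal because $\mathsf M$ is an equivalence.

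We have $d\alpha=\db_\alpha(\gamma^{-1}d\gamma)$. Hence $L_\alpha$ is the graph of the $2$-form $B(v,w)=\langle w(\alpha),\gamma^{-1}v(\gamma)\rangle$. It is closed by the bracket computation in Lemma \ref{lem_dirac}, which did not use completeness. A solution of $v(\alpha_E)=\db_{\alpha_E}u_E$ trivializes the first order deformation of $E_x$ along $v$. By functoriality it trivializes the deformation of the whole evaluation sequence. So it extends to a block upper triangular solution $u$ of $v(\alpha)=\db_\alpha u$, and
$$\langle d\alpha_M,u_M\rangle+\langle d\alpha_E,u_E\rangle=\iota_vB.$$
Here $u_M$ may be replaced by its traceless part. Thus $L_{\alpha_M}$ is a gauge transform of $-\pi_E$, and Moser's lemma gives $\pi_M\simeq-\pi_E$.

For a general $\Psi$ let $q(\Psi)\in\mathbb Q\cup\{\infty\}$ be the slope of the preimage of a point. It lies in the open arc complementary to the interval spanned by the slopes of $E$, because all summands of $\Psi E$ have positive rank. By Subsection \ref{sub_FM}, every rational point of this arc is $q$ of some equivalence taking $E$ to a bundle. Two such equivalences with the same $q$ differ by a twist and an isomorphism.

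Any two rational points of the arc are joined inside it by a chain of Farey neighbors. So it suffices to compare $\Psi_1E$ and $\Psi_2E$ when $q(\Psi_1)$ and $q(\Psi_2)$ are neighbors. After possibly exchanging the indices, $q(\Psi_2\Psi_1^{-1})$ is an integer smaller than all slopes of $\Psi_1E$. After a twist it equals $1=q(\mathsf M)$, and this case has been treated.
\end{proof}

\subsection{Thin bundles}

For $E$ as in \eqref{blocks} put $E^\circ=\bigoplus R_i\otimes W_i$. Then $\End(E^\circ)_0=\m\ltimes\mathfrak n$, where $\m=(\bigoplus\mathfrak{gl}(W_i))/\CC$ and $\mathfrak n$ consists of the morphisms increasing the slope. The Serre pairing makes $e=(e_i\bar\omega)$ a functional on $\End(E^\circ)_0$ vanishing on $\mathfrak n$.

\begin{Theorem}\label{thm_thin}
If $E$ is thin, then $\pi_{E^\circ}$ is analytically linearizable, and $\pi_E$ is isomorphic to the transverse structure of the Lie--Poisson space $\End(E^\circ)_0^*$ at $e$. In particular, $\pi_E$ depends only on $\Delta(E)$ and the Jordan types of the blocks.
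\end{Theorem}
\begin{proof}
Choose a metric on $E^\circ$ compatible with its decomposition. Then $[\m,H]\subset H$, so \eqref{formula} gives
\begin{equation}\label{levi}
\{a,b\}=[a,b]\quad\text{for all }a\in\m\text{ and all }b.
\end{equation}
Moreover $e\in H$, the bundle at this point is $E$, and $e$ can be made arbitrarily small by conjugation. By Theorem \ref{thm_formula} it suffices to linearize $\pi_{E^\circ}$ by a map fixing $\m^*$ pointwise. For semistable $E$ we have $\mathfrak n=0$, and there is nothing to do. In the other cases we may assume $\mu(F)<\mu(G)$ by duality.

\emph{Type} (II). There are coordinates $t,w_1,\dots,w_c$ with $\{t,w_i\}=w_i$. By the Jacobi identity, $\pi_{E}=\partial_t\wedge\epsilon+q$, where $\epsilon=\sum w_i\partial_{w_i}$ and $q$ is a quadratic bivector in $w$ depending on $t$. The corank is everywhere at least $c-1$, so the rank is at most two. Hence $\epsilon\wedge q=0$. By exactness of the Koszul complex, $q=\xi\wedge\epsilon$ for a linear vector field $\xi$ in $w$ depending holomorphically on $t$. Solving a linear differential equation, we find a substitution $w\mapsto\gamma(t)w$ which turns $\partial_t+\xi$ into $\partial_t$. It preserves $\epsilon$, so it linearizes $\pi_E$.

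\emph{Type} (I) (compare \cite{DM,DZ}). Omitting the block $F$ from the list, we have $\m=\bigoplus\mathfrak{gl}(W_i)$ and $\mathfrak n=\bigoplus W_i$. We must make the brackets on $\mathfrak n$ vanish. Choose a basis $w_j$ adapted to this sum. Let $a_{jk}\in\m$ be the matrix units, and put $t_j=a_{jj}$. Let $X$ be the subspace where $a_{jk}=0$ for $j\ne k$. Comparing weights for the $t_j$, we get
$$\{w_j,w_k\}|_X=b_{jk}(t)w_jw_k$$
with holomorphic $b_{jk}$. Where the $t_j$ are distinct, Dirac's formula gives a Poisson bracket on $X$:
$$\{t_j,t_k\}_X=0,\qquad\{t_j,w_k\}_X=\delta_{jk}w_k,\qquad\{w_j,w_k\}_X=(b_{jk}+r_{jk})w_jw_k.$$
Here $r_{jk}=1/(t_j-t_k)$ for distinct indices of the same summand, and $r_{jk}=0$ otherwise. The Jacobi identity says that $\sum_{j<k}(b_{jk}+r_{jk})dt_j\wedge dt_k$ is closed. Hence $b=\sum_{j<k}b_{jk}dt_j\wedge dt_k$ is closed.

By \eqref{levi}, $b$ is invariant under the Weyl group of $\m$. Choose an invariant primitive $\sum\lambda_jdt_j$. Within each summand, $\lambda_j$ is the value at $t_j$ of one polynomial with invariant holomorphic coefficients. Hence $\operatorname{diag}(\lambda_j)$ extends to an equivariant holomorphic germ $\Lambda\colon\m^*\to\m$. Replace the coordinates $w$ by $\exp(\Lambda)w$. Equivariance preserves \eqref{levi}. On $X$ the substitution is $w_j\mapsto\exp(\lambda_j)w_j$, which replaces $b$ by $b-d(\sum\lambda_jdt_j)=0$. The new brackets $\{w_j,w_k\}$ span an $\m$-invariant space of functions vanishing on $X$. The orbits of points of $X$ fill an open set, so these functions are zero.
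\end{proof}

\section{The local Torelli theorem}\label{sec_thick}

\subsection{The statement}

Consider a second set of data $(C',\omega',V')$, with any rank and degree.

\begin{Theorem}\label{thm_thick}
Let $E$ and $E'$ correspond to points of $P$ and $P'$, and let $E$ be thick. The following conditions are equivalent.
\begin{enumerate}[(i)]
\item The transverse structures at these points are formally isomorphic.
\item They are analytically isomorphic.
\item Some trace-preserving equivalence $\mathcal D(C)\to\mathcal D(C')$ takes $E$ to $E'$ or to $E'^*$.
\end{enumerate}
If they hold, then $(C,\omega)\simeq(C',\omega')$.
\end{Theorem}

Theorem \ref{thm_formula} and Proposition \ref{prop_invariance} give (iii)$\Rightarrow$(ii), and (ii)$\Rightarrow$(i) is trivial. For the rest of the section we assume (i).

Let $S\subset P$ be a small affine neighborhood of our point, now denoted by $0$, in a linear slice. It has an algebraic Poisson structure and an algebraic family $\mathcal E$ with $E_0=E$. We will use only the following consequence of Lemma \ref{lem_dirac}: the family is complete, and the transposed Kodaira--Spencer map identifies $\End(E_x)_0$ with the conormal Lie algebra $\g_x\subset T_x^*S$. The same holds for $\mathcal E^*$. Condition (iii) is unaffected by dualizing either bundle, so we may dualize either family.

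Put $\hat S=\operatorname{Spec}\hat\OO_{S,0}$. A hat denotes the preimage in $\hat S$ or $\hat S\times J$. The map $\hat S\to S$ is flat with geometrically regular fibers. So taking preimages preserves codimension and the properties of being reduced, normal or Cohen--Macaulay, and generic points lie over generic points. Differential forms on $\hat S$ are the continuous ones. An element of a residue field of $\hat S$ with zero differential is a constant, as one sees by Noether normalization.

Primes refer to the second family. We identify $\hat S$ with $\hat S'$ by the given isomorphism. The algebra $\g_x$ at a scheme point $x\in\hat S$ is computed from the bivector and its first derivatives, so it is the same for both families. Comparing generic coranks gives $c=c'$. Let $Z\subset S$ be the unstable locus and $Z^\circ\subset Z$ the locus of type (II). By Lemma \ref{lem_lie}, $\hat Z=\hat Z'$.

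For suitable moduli spaces $J,J'$ of stable bundles we will find an isomorphism $g\colon J\to J'$ and a line bundle $N_0$ on $J$ such that
\begin{equation}\label{goal}
g^*\omega_{J'}=\omega_J,\qquad g^*\FM'(E')\simeq N_0\otimes\FM(E).
\end{equation}
This will prove the theorem. Indeed, the first equality gives $(C,\omega)\simeq(C',\omega')$. The equivalence $\FM'^{-1}g_*(N_0\otimes\FM(-))$ takes $E$ to $E'$. It takes $R\in J$ to $g(R)$, so the first equality also shows that it is trace-preserving.

\subsection{The case $c=1$}

The polygon $\Delta(E)$ has at most one lattice point at each positive height. If it contains $(k,j)$ with $j\ge1$, then its section at height one contains the interval $[k/j,(k+j-1)/j]$, and hence an integer. Choose coordinates so that this lattice point is $(0,1)$. Then $1-j\le k\le0$ for all such $(k,j)$.

Duality acts by $(k,j)\mapsto(1-j-k,j)$, exchanging $(-1,2)$ and $(0,2)$. The polygon cannot contain both, so we may assume $(-1,2)\notin\Delta(E)$. We normalize the unstable bundle $E'$ in the same way.

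Let $J$ parameterize stable bundles of class $(0,1)$. Then $\FM(\mathcal E)$ is a complex $D\colon\mathcal B\to\mathcal A$ with $\rk\mathcal A=\rk\mathcal B+1$. Its maximal minors define a subscheme $\Gamma\subset S\times J$, supported where $\Hom(R,E_x)\ne0$ and mapping onto $Z$. On $Z^\circ$ we have $E_x=F\oplus R$ with $R\in J$. Put $f(x)=R$.

\begin{Lemma}\label{lem_gamma}
The scheme $\Gamma$ is normal of codimension two, and the graph of $f$ is dense in it. The same holds for $\Gamma'$.
\end{Lemma}
\begin{proof}
A pair $(x,R)$ lies in $\Gamma$ if and only if $R$ is a stable factor of $E_x$ or $\Delta(E_x)$ has a vertex with $k<0$. The vertex $(-2,3)$ is excluded, since its midpoint with $(0,1)$ is $(-1,2)$. By \eqref{codim}, the strata of $\Gamma$ of codimension at most three in $S\times J$ are the following.
\begin{itemize}
\item The graph of $f$, of codimension two.
\item $E_x=F\oplus R\oplus R_1$ with $F$ stable and $R_1\in J\setminus\{R\}$, of codimension three.
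\item $E_x=F\oplus G$ with stable summands of classes $(2,-3)$ and $(-1,3)$, and $R$ arbitrary, of codimension three.
\end{itemize}
By \ref{sub_CA}(a), $\Gamma$ is Cohen--Macaulay of pure codimension two. On all three strata $\dim\Hom(R,E_x)=1$, and the composition in Lemma \ref{lem_entries} is injective. This is clear for the first two. For the third, an autoequivalence turns $F,R,G$ into line bundles of degrees $0,2,3$, and the composition becomes multiplication by a non-zero section. Thus $\Gamma$ is regular in codimension one, hence normal. Thickness was not used.
\end{proof}

By the Hilbert--Burch theorem, $\FM(\mathcal E)[1]$ is the ideal sheaf of $\Gamma$ twisted by a line bundle. So to prove \eqref{goal} it suffices to find an isomorphism $g$ preserving the forms such that $\mathrm{id}\times g$ takes $\hat\Gamma$ to $\hat\Gamma'$.

A polygon with all upper vertices on the line $k=0$ has type (I). As $E$ is thick, $\Delta(E)$ has a vertex with $k<0$, so $0\times J\subset\Gamma$. Hence $\hat\Gamma$ is connected, and being normal, it is integral. Therefore $\hat Z$ is irreducible. Let $\kappa$ be its function field. Then $\hat\Gamma$ and $\hat\Gamma'$ are the closures of points $f\in J(\kappa)$ and $f'\in J'(\kappa)$.

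For $x\in Z^\circ$ the projector onto $R$ is a covector $u\in\g_x$ whose restriction to $Z^\circ$ is $f^*\omega_J$. Modulo the conormal space $\Hom(F,R)$ of $Z^\circ$, it is characterized by $\tr\ad u=1$. Consequently,
\begin{equation}\label{forms}
f^*\omega_J=f'^*\omega_{J'}.
\end{equation}

Let $\Gamma''\subset\hat S\times J\times J'$ be the closure of $(f,f')$. It is proper and birational over the normal scheme $\hat\Gamma$, so its fibers are geometrically connected. Let $\zeta$ be the generic point of its fiber over the generic point of $0\times J$. The closure of $\zeta$ is either $J\times J'$ or the graph of a morphism $g\colon J\to J'$.

Choose a discrete valuation ring of $\kappa$ dominating $\OO_{\Gamma'',\zeta}$, and write its completion as $K[[s]]$ with $K\supset\CC$. Every $\CC$-derivation of $K$ extends coefficientwise to a continuous derivation of $K[[s]]$. Evaluate \eqref{forms} on it and put $s=0$. We find that $\omega_J=\omega_{J'}$ in $\Omega_{K/\CC}$, hence on the closure of $\zeta$. So this closure is a graph, and $g^*\omega_{J'}=\omega_J$.

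By \eqref{forms}, the difference $f'-g(f)$ has zero differential and is therefore constant. Composing $g$ with a translation, we get $f'=g(f)$. Now $\mathrm{id}\times g$ gives a finite birational morphism $\hat\Gamma\to\hat\Gamma'$, which is an isomorphism by normality. Its restriction to the closed fiber shows that $g$ is injective. This completes the case $c=1$.

\subsection{The spectral cover}

From now on $c\ge2$, and $J$ parameterizes stable bundles of class $(1,0)$. The matrix $D$ is now square. The determinant of $\FM(E_x)$ depends only on the rank and determinant of $E_x$. So, after shrinking $S$, we may view $\det D$ as a map
$$\vartheta=(\vartheta_1,\dots,\vartheta_c)\colon S\to H^0(J,N),\qquad\deg N=c.$$
It vanishes exactly on $Z$. For $x\notin Z$ the divisor of $\vartheta(x)$ is the sum of the stable factors of $E_x$, with multiplicities. Put $\Theta=\{\det D=0\}\subset S\times J$. Then $\mathcal L=\Coker D=\FM(\mathcal E)[1]$ is a maximal Cohen--Macaulay sheaf on $\Theta$. Let $\ev\colon J\to\mathbb P(H^0(J,N)^*)$ be the evaluation map.

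If $\Delta(E_x)$ has height $h$ and the block of $R$ in $E_x$ has $m\ge0$ indecomposable summands, then the corank of $D$ at $(x,R)$ is $h+m$.

\begin{Lemma}\label{lem_dtheta}
If $h\ge2$, then $d_x\vartheta=0$. If $h=1$, let $F$ and $G$ be the summands of $E_x$ of heights $-1$ and $1$. Then the $d_x\vartheta_i$ span $\Hom(F,G)$, and the composition $F\to R\to G$ of non-zero morphisms is non-zero for general $R\in J$.
\end{Lemma}
\begin{proof}
For $h\ge2$ the corank is at least two for all $R$. For $h=1$ and general $R$ it is one, and by Lemma \ref{lem_entries} the differential of $\vartheta(\cdot)(R)$ is a non-zero multiple of the composition $F\to R\to G$. A class $\xi\in\Ext^1(G,F)$ annihilates this composition if and only if the morphism of line bundles $\FM(\xi)\colon\FM(G)\to\FM(F)[1]$ vanishes at $R$. If this holds for general $R$, then $\xi=0$.
\end{proof}

\begin{Lemma}\label{lem_theta}
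After a linear identification of $H^0(J,N)$ with $H^0(J',N')$, the maps $\vartheta$ and $\vartheta'$ differ on $\hat S$ by an invertible function.
\end{Lemma}
\begin{proof}
The set $Z$ is given by $c$ equations. By \eqref{codim}, it has pure codimension $c$ and $Z^\circ$ is dense in it. Let $z$ be a generic point of $\hat Z$ and $O$ its local ring in $\hat S$. By Lemma \ref{lem_dtheta}, the $d\vartheta_i$ are independent at $z$, and so are the $d\vartheta'_i$. Thus $\vartheta$ and $\vartheta'$ are regular systems of parameters, and $\vartheta'=A\vartheta$ with $A\in GL_c(O)$.

The ratios $\vartheta_i/\vartheta_1$ depend only on the bundle, so they are Casimir functions. Their differentials span the generic kernel of the bivector, which has dimension $c-1$. Complete the $d\vartheta_i$ to a basis of forms at $z$ by differentials $dy_j$. The derivations $\partial_j=\partial/\partial y_j$ and $\epsilon=\sum\vartheta_i\,\partial/\partial\vartheta_i$ kill these ratios. Hence they kill all rational Casimir functions, in particular the $\vartheta'_i/\vartheta'_1$.

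It follows that $(\partial_jA)\vartheta$ is proportional to $A\vartheta$. Taking initial forms in $O$, we see that $A^{-1}\partial_jA$ is scalar at $z$. So the ratios of the entries of $A(z)$ are constants, and after a linear change we may assume that $A(z)$ is scalar. Then the Casimir function $\vartheta'_i/\vartheta'_1-\vartheta_i/\vartheta_1$ has positive order with respect to the maximal ideal of $O$. Since $\epsilon$ multiplies an initial form by its degree, this function is zero. Finally, as $c\ge2$, neither the $\vartheta_i$ nor the $\vartheta'_i$ have a common factor in $\hat\OO_{S,0}$. So the factor of proportionality is a unit.
\end{proof}

We fix this identification. Any isomorphism $g$ with $\ev'\circ g=\ev$ now identifies $\hat\Theta$ with $\hat\Theta'$. To compare the sheaves on them, consider the determinantal subscheme $\Sigma\subset S\times J$ where $D$ has corank at least two. Since $E$ is unstable and not of type (II), $\Sigma$ meets $0\times J$.

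\begin{Lemma}\label{lem_sigma}
The scheme $\Sigma$ is reduced and Cohen--Macaulay of codimension four. The locus of corank at least three has codimension at least six. At a general point $(x,R)$ of a component of $\Sigma$, one of the following holds.
\begin{enumerate}[(A)]
\item $E_x=R\oplus R\oplus R_3\oplus\dots\oplus R_c$ with distinct $R,R_3,\dots,R_c\in J$.
\item $c=2$ and $E_x=F\oplus R\oplus G$, with $F,G$ stable of heights $-1,1$.
\item $c=2$, $\Delta(E_x)$ is a triangle of height two, all blocks are stable, and $R$ is general.
\end{enumerate}
\end{Lemma}
\begin{proof}
The polygon contains a trapezoid with bases $c,m$ and height $h$. For $m>0$ the block of $R$ contributes at least $m^2-1$ to \eqref{codim}, and the condition on $R$ contributes one more. So the codimension is at least $h(c+m)+m^2$. This is at least six if $h+m\ge3$. It is at least four if $h+m=2$, and codimension four leaves only the listed cases. By \ref{sub_CA}(a) it remains to prove generic reducedness. For this we check the injectivity required in Lemma \ref{lem_entries}.

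In case (A) it is clear. In case (C) the apex is $(0,2)$ or $(1,2)$ in suitable coordinates. For the apex $(0,2)$ we have $E_x=F_1\oplus F_2\oplus G_1\oplus G_2$ with summands of heights $\mp1$. Here, and in case (B), the four products lie in different matrix entries of $\End(E_x)$ and are generically non-zero by Lemma \ref{lem_dtheta}. (In case (B), twisting by line bundles removes the constraint on the determinant.) For the apex $(1,2)$ we have $E_x=F\oplus G$, and an autoequivalence turns $F,R,G$ into line bundles of degrees $-2,0,2$. Multiplication of sections of two non-isomorphic line bundles of degree two is injective by the base-point-free pencil trick.
\end{proof}

Where the corank is exactly two, $\Sigma$ is a local complete intersection with conormal space $\Hom(E_x,R)\otimes\Hom(R,E_x)$. The quadric of decomposable tensors is dual to the normal cone of $\Theta$, so it depends only on $\Sigma\subset\Theta$. It has two rulings. We call the family of planes $\Hom(E_x,R)\otimes b$ the \emph{ruling of $D$}.

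\begin{Lemma}\label{lem_extend}
Suppose that $g\colon J\to J'$ identifies $\hat\Theta$ with $\hat\Theta'$ and $\hat\Sigma$ with $\hat\Sigma'$, and that the rulings of $D$ and $D'$ agree at the generic points of $\hat\Sigma$. Then $g^*\FM'(E')\simeq N_0\otimes\FM(E)$ for a line bundle $N_0$.
\end{Lemma}
\begin{proof}
Outside $\hat\Sigma$ both $\mathcal L$ and $\mathcal L'$ are line bundles on $\hat\Theta$. At a generic point of $\hat\Sigma$ they become isomorphic after completion and extension of the residue field. This follows from \ref{sub_CA}(d), because transposition exchanges the rulings. So at all points of codimension at most three in $\hat\Theta$ the sheaf $\mathcal N=\mathcal Hom(\mathcal L,\mathcal L')$ is invertible, and $\mathcal N\otimes\mathcal L\to\mathcal L'$ is an isomorphism. By \ref{sub_CA}(c), $\mathcal N$ extends to a line bundle on $\hat\Theta$. The isomorphism extends too, since both sides are maximal Cohen--Macaulay.

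Coherent sheaves on $\hat S\times J$ have no $H^2$, so $\mathcal N$ extends successively to all multiples of $\hat\Theta$. These contain all infinitesimal neighborhoods of $0\times J$. By Grothendieck's existence theorem, $\mathcal N$ is the restriction of a line bundle on $\hat S\times J$. Now take the derived restriction of $\mathcal L'\simeq\mathcal N\otimes\mathcal L$ to $0\times J$.
\end{proof}

Let $T\subset S$ be the locus where $\g_x\simeq\mathfrak{sl}_2\oplus\CC^{c-2}$. Clearly $\hat T=\hat T'$. By Lemma \ref{lem_lie}, $x\in T$ means that $E_x$ is semistable, one block is $R\oplus R$, and the other blocks are indecomposable. Put $f(x)=R$. The components of type (A) form the closure of the graph of $f$. At each generic point $x$ of $\hat T$ we have
\begin{equation}\label{ev}
\ev(f(x))=\ev'(f'(x)).
\end{equation}
Indeed, $\ell=\ev(f(x))$ is a functional such that $\ell\circ\vartheta$ vanishes at $x$ together with its differential. It is the only one up to scale, since each component of $T$ dominates a hypersurface in $|N|$ consisting of non-reduced divisors. So \eqref{ev} follows from Lemma \ref{lem_theta}.

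\begin{Lemma}\label{lem_sign}
Suppose that $\ev'\circ g=\ev$ and $f'(x)=g(f(x))$ at a generic point $x$ of $\hat T$. Then $g^*\omega_{J'}=\pm\omega_J$. If the sign is plus, the rulings of $D$ and $D'$ agree at $(x,f(x))$.
\end{Lemma}
\begin{proof}
Work over the algebraic closure of the residue field. By Lemma \ref{lem_entries}, $D$ identifies the conormal space of $\hat\Sigma$ with $\End(R\oplus R)=\mathfrak{gl}_2$. The $J$-component of a matrix $A$ is $-\tr(A)\omega_J$, the traceless matrices form $[\g_x,\g_x]$, and the quadric is $\det A=0$. The same holds for $D'$.

The two identifications differ by a linear map $\rho$ which preserves the quadric and restricts to a Lie algebra automorphism of $\mathfrak{sl}_2$. Conjugations preserve each ruling, so we may assume that this restriction is the identity. Then $\rho$ preserves $\det$, so $\rho(1)=\pm1$. The $J$-components show that this sign is $g^*\omega_{J'}/\omega_J$. If it is plus, $\rho$ is the identity.
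\end{proof}

\subsection{The case $c\ge3$}

All components of $\Sigma$ have type (A), so $\hat T\ne\emptyset$. The map $f$ is non-constant on each component of $T$, and $\ev,\ev'$ are embeddings. By \eqref{ev} their images coincide. This defines an isomorphism $g$ with $\ev'\circ g=\ev$, and $f'=g\circ f$ at all generic points of $\hat T$. Hence $g$ identifies $\hat\Sigma$ with $\hat\Sigma'$.

By Lemma \ref{lem_sign}, $g^*\omega_{J'}=\pm\omega_J$. Dualizing $\mathcal E'$ composes $g$ with $R\mapsto R^*$, which changes this sign. So we may assume that it is plus. Then Lemmas \ref{lem_sign} and \ref{lem_extend} give \eqref{goal}.

\subsection{The case $c=2$}

Now $\ev$ and $\ev'$ are double covers of one projective line, and $f(T)$ consists of ramification points. Let $Y\subset Z$ be the locus of bundles $F\oplus R\oplus G$ as in (B), and put $f(x)=R$ on $Y$ as well. The only polygons of height one are those of $Z^\circ$ and $Y$. By Lemma \ref{lem_dtheta}, the rank of $d\vartheta$ is two on $Z^\circ$, one on $Y$, and zero on the rest of $Z$. By Lemma \ref{lem_theta}, these three loci in $\hat S$ are the same for both families. Formula \eqref{ev} holds on $\hat Y$ too, since both sides give the annihilator of the image of $d\vartheta$.

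\begin{Lemma}\label{lem_two}
After possibly dualizing $\mathcal E'$, there is an isomorphism $g$ such that $\ev'\circ g=\ev$, $g^*\omega_{J'}=\omega_J$, and $f'=g\circ f$ at the generic points of $\hat T$ and $\hat Y$. Moreover, the rulings of $D$ and $D'$ agree at some generic point of $\hat\Sigma$.
\end{Lemma}
\begin{proof}
On $\hat T$ the equality $f'=g\circ f$ follows from \eqref{ev} for any $g$ with $\ev'\circ g=\ev$, since the values are ramification points.

\emph{Suppose that $\hat Y\ne\emptyset$.} Then $\Delta(E)$ has exactly two lattice points of height one. Accordingly $Z=Z_1\cup Z_2$, where $Z_1$ and $Z_2$ are the closures of the loci of type (II) with the left and the right apex. Near a point of $Y$ they are the smooth loci where the subbundle $G$, respectively $R\oplus G$, persists. Their conormal spaces are $\Hom(F\oplus R,G)$ and $\Hom(F,R\oplus G)$.

The scheme $\hat Z$ is a complete intersection, and the complement of $\hat Z^\circ\cup\hat Y$ has codimension at least two in it. By \ref{sub_CA}(b), any two components of $\hat Z$ are joined by a chain of components meeting at points of $\hat Y$. Along such a chain $\hat Z_1$ and $\hat Z_2$ alternate. Hence the unordered pair $\{\hat Z_1,\hat Z_2\}$ is the same for both families. Duality exchanges $Z'_1$ and $Z'_2$, so we may assume $\hat Z_i=\hat Z'_i$.

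For $x\in Y$ the projector onto $R$ is an element $u\in\g_x$ whose restriction to $Y$ is the non-zero form $f^*\omega_J$. The traces of $\ad u$ on the two conormal spaces above are $-1$ and $1$. These traces determine $u$ modulo the nilradical, which is conormal to $Y$. Thus $f^*\omega_J=f'^*\omega_{J'}$ on $\hat Y$.

Let $\kappa$ be the function field of a component of $\hat Y$, and let $p\in\kappa$ be an affine coordinate of $\ev(f)=\ev'(f')$. Put $p_1=dp/f^*\omega_J$. The covering involution of $J$ changes the sign of $\omega_J$, so $p$ and $p_1$ generate the subfield $f^*\CC(J)\subset\kappa$. For the same reason they generate $f'^*\CC(J')$. This gives an isomorphism $g$ with $\ev'\circ g=\ev$ and $g^*\omega_{J'}=\omega_J$.

On any component of $\hat Y$, \eqref{ev} shows that $f'$ and $g\circ f$ are equal or differ by the involution. The equality of forms excludes the latter. Finally, at a generic point of type (B) the conormal space of $Z_1\times J$ is the plane $\Hom(E_x,R)\otimes\Hom(R,G)$. It belongs to the ruling of $D$, and likewise to that of $D'$. So the rulings agree.

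\emph{Suppose that $\hat Y=\emptyset$.} Then $\Delta(E)$ has height at least two, so $0\times J$ lies in a component of $\Sigma$. This component has type (C), because those of type (A) do not dominate $J$. Its apex is not $(0,2)$: otherwise, deforming $F_2\oplus G_1$ to a stable bundle, we would get points of $Y$ near $0$.

So bundles $F\oplus G$ with apex $(1,2)$ occur arbitrarily near $0$. Let $R$ be a ramification point of $\ev$. An autoequivalence turns $F,R,G$ into line bundles of degrees $-2,0,2$ with $R^{\otimes2}\simeq F\otimes G$. The pencil $|R\otimes F^{-1}|$ presents $R\oplus R$ as an extension of $G$ by $F$. Hence $R\oplus R$ degenerates to $F\oplus G$, and $f$ takes all four possible values on $\hat T$.

By \eqref{ev}, the two double covers have the same branch points. So there is $g$ with $\ev'\circ g=\ev$. Composing it with the involution if necessary, we conclude by Lemma \ref{lem_sign}.
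\end{proof}

The isomorphism $g$ of Lemma \ref{lem_two} matches the components of types (A) and (B). Those of type (C) lie in $\{\vartheta=d\vartheta=0\}\times J$, which is contained in both $\hat\Sigma$ and $\hat\Sigma'$. Hence $\hat\Sigma=\hat\Sigma'$.

The closed fiber of $\hat\Sigma$ is $J$, or one point if $0\in Y$, so $\hat\Sigma$ is connected. By Lemma \ref{lem_sigma} and \ref{sub_CA}(b), it stays connected after removing the points where $D$ or $D'$ has corank at least three. On what remains the rulings form an \'etale double cover, and $D,D'$ give two sections. They agree at one point, hence everywhere. Lemma \ref{lem_extend} gives \eqref{goal}, and Theorem \ref{thm_thick} is proved. \qed

\section{Linearization}\label{sec_linear}

Let $\mathfrak b_d=\CC\ltimes\CC^d$, where $\CC$ acts by scalars.

\begin{Theorem}\label{thm_linear}
Let $E$ correspond to $\langle\varphi\rangle\in P$, and let $c=\gcd(n,r+1)$. The following conditions are equivalent.
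\begin{enumerate}[(i)]
\item The transverse structure at $\langle\varphi\rangle$ is analytically linearizable.
\item It is formally linearizable.
\item The algebra $\End(E)_0$ is reductive, or a product of algebras $\aff(m_i)$, or $\mathfrak b_c$.
\item The bundle $E$ is semistable with each block polystable or indecomposable, or it has type (I) with $G$ polystable, or it has type (II).
\end{enumerate}
\end{Theorem}
\begin{proof}
Put $\g=\End(E)_0$. The implication (i)$\Rightarrow$(ii) is trivial.

(ii)$\Rightarrow$(iii). A linear Poisson structure is isomorphic to all its non-zero multiples. So the transverse structures for $\omega$ and $2\omega$ are formally isomorphic. No automorphism of $C$ doubles $\omega$, so $E$ is thin by Theorem \ref{thm_thick}.

In \eqref{blocks} add to $e_i$ the diagonal operator acting by $t_j$ on the $j$-th basis vector of every Jordan block, where the $t_j$ are small and distinct. The sum is semisimple, and its centralizer has the same dimension as that of $e_i$. After a twist restoring the determinant, we get small deformations $\tilde E$ of $E$ with the same polygon and with polystable blocks. The algebra $\tilde\g=\End(\tilde E)_0$ does not depend on the $t_j$, belongs to the list in (iii), and has the same dimension as $\g$. So some point $x\in\hat S$ is a zero of the bivector with conormal algebra $\tilde\g$, after extension of scalars. But a linear Poisson structure has the same conormal algebra at all its zeros. Hence $\g\simeq\tilde\g$.

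(iii)$\Rightarrow$(iv). The reductive case is Lemma \ref{lem_lie}. In the other two cases, Cartan subalgebras of $\g$ act faithfully and semisimply. Write $E=\bigoplus E_i$ with indecomposable $E_i$. Then $(\bigoplus\End(E_i))/\CC$ is a Cartan subalgebra. So the $E_i$ have no nilpotent endomorphisms, and they are stable. The nilradical of $\g$ is the sum of the spaces $\Hom(E_i,E_j)$ with $\mu(E_i)<\mu(E_j)$. Such a space has weight $\varepsilon_j-\varepsilon_i$ and dimension $\chi(E_i,E_j)$.

For $\mathfrak b_c$ there are two summands and $|\chi|=c$, which is type (II). For a product of affine algebras the weights of the nilradical, counted with multiplicities, are linearly independent. So the graph with $|\chi(E_i,E_j)|$ edges between $i$ and $j$ has no cycles or multiple edges. It is complete multipartite, hence a star. This is type (I) with $G$ polystable.

(iv)$\Rightarrow$(i). In the unstable cases $E=E^\circ$, and Theorem \ref{thm_thin} applies directly. In the semistable case it presents $\pi_E$ as the product of a zero structure and the transverse structures of the spaces $\mathfrak{sl}(W_i)^*$ at the $e_i$. These are linear for $e_i=0$ and zero for regular $e_i$.
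\end{proof}

\begin{Example}
Let $V$ be a line bundle and $E=L_1\oplus L_2$ with $d=\deg L_2-\deg L_1>0$. The conormal Lie algebra is $\mathfrak b_d$ for every curve. The transverse structure is linearizable for $d\le2$. For $d\ge3$ it is not, and it determines $(C,\omega)$.
\end{Example}

\end{document}
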